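# A first-order transition to the Abrikosov state and the phase diagram of the Eilenberger functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Eilenberger functional, the quasiclassical free energy of a clean BCS superconductor, on gauge-periodic states with arbitrary period lattice and any number of flux quanta. We prove that at every temperature slightly below $T_c$ there is an interval of Ginzburg–Landau parameters, of length proportional to $T_c-T$, for which the mixed phase exists and is entered by a first-order transition. At $H_{c1}$ the mean induction jumps from $0$ to nearly $H_{c2}$. This is the type II/1 behaviour known from experiments and formal expansions since about 1970. Near the lower end of the interval we also compute $H_{c1}$ and the energy of the whole mixed phase. The proof combines estimates uniform in the volume, a Bochner–Kodaira–Nakano formula at next order, and a gluing construction based on the Kazdan–Warner equation.

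## 1. Introduction

The phase of a superconductor in an applied field is found by minimizing its Gibbs free energy. For the Ginzburg–Landau energy, Dutour [Du] obtains a diagram in which the pure, mixed and normal regions meet at $\kappa=1/\sqrt2$. At that point all self-dual vortex configurations have the same energy, so the terms that Ginzburg–Landau theory neglects decide the outcome at any $T<T_c$. Experiments in this range show a third kind of superconductor, which has a mixed phase but a discontinuous magnetization. We prove that this behaviour follows from Eilenberger's microscopic functional [Ei].

As in [Du], states do not depend on the coordinate along the field. A *pair* $(\psi,A)$ is a $C^1$ section and a $C^1$ unitary connection of a Hermitian line bundle, of any degree, over a flat two-torus $\mathbb T$. We write
$$D=\nabla-iA,\qquad D_v=v\cdot D,\qquad B=\operatorname{curl}A,\qquad \rho=|\psi|^2 .$$

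Let $\langle\cdot\rangle$ be the average over the planar Fermi velocity $v$. Its law is rotation invariant and compactly supported, with $\langle|v|^2\rangle=2$. Put $q=\langle |v|^4\rangle\ge4$. A Fermi sphere gives $q=24/5$ and a Fermi cylinder gives $q=4$. The index $m$ runs over the odd positive integers, and
$$z_j=\sum_m m^{-j},\qquad M_m(\rho)=\sqrt{m^2+4\varepsilon^2\rho},\qquad a_m(\rho)=\frac2{m+M_m(\rho)} .$$
The number $\varepsilon$ is the BCS gap divided by $2\pi T$. It is defined by $\frac12\log(T_c/T)=\sum_m\big(m^{-1}-M_m(1)^{-1}\big)$. Thus $\varepsilon^2=\tau/(4z_3)+O(\tau^2)$, where $\tau=1-T/T_c$.

Let $\alpha=\alpha_{m,v}$ be the solution, given by Lemma 2.1, of
$$\varepsilon D_v\alpha+m\alpha+\varepsilon^2\bar\psi\alpha^2=\psi. \tag{1.1}$$
Let $\kappa$ be the Ginzburg–Landau parameter of the material and put $k=\kappa T/T_c$. The Eilenberger functional in the applied field $H$ is
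$$G(\psi,A)=\frac1{z_3\varepsilon^2}\sum_m\int_{\mathbb T}\Big(\frac{\rho}{M_m(1)}-\langle\operatorname{Re}\bar\psi\alpha\rangle\Big)+\frac{k^2}2\int_{\mathbb T}(B-H)^2. \tag{1.2}$$
We study $g(H)=\inf G/|\mathbb T|$, the infimum over all tori and all pairs.

The normal state $\psi=0$, $B=H$ has energy $0$. The pure state $\psi=1$, $A=0$ has energy density $h(H)=\frac{k^2}2(H^2-H_c^2)$, which defines $H_c$. Put $g_0=\min(0,h)$. The superconductor is *pure* if $g=h$, *normal* if $g=0$, and *mixed* if $g<g_0$.

Since $g-k^2H^2/2$ is concave, the *mean induction* $\mathsf B(H)=H-k^{-2}g'(H)$ is nondecreasing. Statements about it apply to both one-sided values.

Let $H_{c2}=2+O(\tau)$ be the Helfand–Werthamer field (2.5). Let $\kappa_*(T)$ be the value of $\kappa$ at which $H_c=H_{c2}$. For a Fermi sphere, $\sqrt2\,\kappa_*=1-0.407\ldots\tau+O(\tau^2)$.

**Theorem 1.1.** *There are $c,C>0$, depending only on the law of $v$, such that the following holds for $0<\tau<c$.*

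*(i) If $\kappa_*-\tau\le\kappa\le\kappa_*-C\tau^2$, the superconductor is pure for $0\le H\le H_c$ and normal for $H_c\le H\le3$.*

*(ii) If $\kappa_*<\kappa\le\kappa_*+c\tau$, there is a field $H_{c1}=2+O(\tau)$ with $H_{c1}<H_c<H_{c2}$. The superconductor is pure on $[0,H_{c1}]$, mixed on $(H_{c1},H_{c2})$, and normal on $[H_{c2}+C\tau^2,3]$. Moreover*
$$\mathsf B(H)=0\quad(H<H_{c1}),\qquad |\mathsf B(H)-H|\le C\Big(\tau+\frac{\kappa-\kappa_*}\tau\Big)\le\frac12\quad(H_{c1}<H<3).$$
*In particular, the transition at $H_{c1}$ is of first order.*

For the second result, set
$$\lambda=\frac{z_5}{z_3}\varepsilon^2,\qquad b=\frac{5q}2-6\ge4,\qquad \vartheta=H_{c2}-H_c=H_{c2}\Big(1-\frac{\kappa_*}\kappa\Big).$$
Let $\beta_\triangle=1.1595\ldots$ be the Abrikosov ratio of the triangular lattice.

**Theorem 1.2.** *Let $\tau\to0$ with $\tau^2\ll\kappa-\kappa_*\ll\tau$. Then, uniformly for $H\in[H_{c1},H_{c2}]$,*
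$$g(H)=-\frac{(H_{c2}-H)^2}{4b\lambda\beta_\triangle}+o\Big(\frac{\vartheta^2}\lambda\Big),\qquad H_c-H_{c1}\sim\frac{\vartheta^2}{4b\lambda\beta_\triangle}.$$

*Section 2* puts $G$ in a positive form and expands it.

*Section 3* constructs minimizers with bounds independent of $\varepsilon$ and of the torus. Their energy contains a term $b\lambda\int\rho^2(1-\rho)$, which gives the boundary of a pure region a tension of order $\varepsilon^2$.

*Section 4* treats the main difficulty. An expansion alone cannot distinguish a jump from a steep continuous rise, so pure domains of every size must be excluded from mixed minimizers. Cutting and pasting in the usual way costs far more than the available tension. We glue two states without increasing their defects from self-duality.

*Section 5* derives the phase diagram and discusses earlier work.

Throughout, $\varepsilon$ is small, $|\kappa-\kappa_*|\le\tau$ and $0\le H\le3$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon,\kappa,H,m,v$ or the torus. We write
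$$I=\rho(1-\rho),\qquad J=\rho^2(1-\rho).$$

## 2. General study of the functional

### 2.1. The Riccati equation

On a line we use the parallel gauge, in which $D_v$ is an ordinary derivative, denoted by a prime. Equation (1.1) gives
$$\tfrac\varepsilon2(|\alpha|^2)'=(1-\varepsilon^2|\alpha|^2)\operatorname{Re}\bar\psi\alpha-m|\alpha|^2. \tag{2.1}$$

**Lemma 2.1.** *If $|\psi|\le R$, then (1.1) has a unique solution with $|\alpha|\le Ra_m(R^2)<1/\varepsilon$. Two such solutions on a line satisfy*
$$|\alpha-\tilde\alpha|(s)\le \frac{C_R}\varepsilon\int_0^\infty e^{-mt/\varepsilon}|\psi-\tilde\psi|(s-t)\,dt .$$

*Proof.* By (2.1) the disc $|\alpha|\le Ra_m(R^2)$ is forward invariant. The difference of two solutions satisfies
$$\varepsilon(\alpha-\tilde\alpha)'+\big(m+\varepsilon^2\bar\psi\alpha+\varepsilon^2\bar{\tilde\psi}\tilde\alpha\big)(\alpha-\tilde\alpha)=\psi-\tilde\psi-\varepsilon^2\alpha\tilde\alpha\,\overline{(\psi-\tilde\psi)} .$$
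By (2.1) again, $\varepsilon^2\operatorname{Re}\bar\psi\alpha\ge-\frac\varepsilon2\big(\log(1-\varepsilon^2|\alpha|^2)\big)'$. The propagator is therefore bounded by $C_Re^{-mt/\varepsilon}$. This gives the estimate and uniqueness. For existence, let the initial point tend to $-\infty$. ∎

Write $\alpha=a_m(\rho)\psi+\varepsilon\zeta$. Since $ma_m+\varepsilon^2\rho a_m^2=1$,
$$\varepsilon\zeta'+\big(M_m(\rho)+\varepsilon^3\bar\psi\zeta\big)\zeta=-(a_m\psi)' . \tag{2.2}$$
In particular $\zeta=O(m^{-2})$ for a fixed pair.

**Proposition 2.2.** *Let $\mathcal V(\rho)=(z_3\varepsilon^2)^{-1}\sum_m\rho\big(M_m(1)^{-1}-a_m(\rho)\big)$. Then $\mathcal V$ is minimal at $\rho=1$, and*
$$G=\int_{\mathbb T}\mathcal K+\mathcal V(\rho)+\frac{k^2}2(B-H)^2,\qquad \mathcal K=\frac1{z_3}\sum_m\Big\langle\frac{|\zeta|^2}{a_m(1+\varepsilon^2|\alpha|^2)}\Big\rangle. \tag{2.3}$$

*Proof.* We have $\frac d{d\rho}(\rho a_m)=1/M_m(\rho)$, which gives the first assertion. Substituting $\alpha=a_m\psi+\varepsilon\zeta$ on the right of (2.1) yields
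$$(1+\varepsilon^2|\alpha|^2)\operatorname{Re}\bar\psi\zeta=-\tfrac12(|\alpha|^2)'-\varepsilon|\zeta|^2/a_m. \tag{2.4}$$
After division by $1+\varepsilon^2|\alpha|^2$, the first term on the right is a derivative. Integrate and insert the result in (1.2). ∎

### 2.2. Reduction to square tori

Tile $\mathbb T_L=\mathbb R^2/L\mathbb Z^2$, for integer $L\ge10$, by closed unit squares called *cells*. For each cell $Q$, let $\phi_Q\ge0$ be a translate of a fixed smooth bump of integral one, supported inside $Q$.

**Lemma 2.3.** *Let $X,X'$ be disjoint unions of cells, each carrying a bundle with connection, and let $\Gamma$ be the union of the other cells. Let $B_0$ be a function on $\mathbb T_L$ extending the two curvatures. Then there is a bundle with connection on $\mathbb T_L$, isomorphic to the given ones over $X$ and $X'$, with curvature $B_0+\sum_{Q\subset\Gamma}t_Q\phi_Q$ and $t_Q\in[2\pi,4\pi)$.*

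*Proof.* Choose frames at the vertices. Keep the given parallel transports on the edges of $X\cup X'$, and assign $1$ to the other edges. Choose $t_Q$ so that the flux through each cell matches the holonomy around it modulo $2\pi$. The total flux is then in $2\pi\mathbb Z$, so a connection with this curvature exists. After twisting it by a flat connection, its edge transports agree with the prescribed ones up to a change of frames. It then has the required curvature and holonomies on $X$ and $X'$. ∎

Let $g_L=L^{-2}\inf G$, the infimum being taken on $\mathbb T_L$.

**Corollary 2.4.** *$g_L\to g$, locally uniformly in $H>0$.*

*Proof.* Clearly $g_L\ge g$. Lift any smooth pair to the plane, cut off $\psi$ near the boundary of $[1,L-1]^2$, and complete the connection by Lemma 2.3. The density in (2.3) stays bounded. By Lemma 2.1 it changes by an amount exponentially small in the distance to the boundary. The total error is $O(L)$.

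Since $G$ is continuous in $C^1$, this gives $\limsup g_L\le g$. Uniformity follows from the concavity of $g_L-k^2H^2/2$. ∎

### 2.3. The critical fields

The field $H_{c2}$ of [HW] is the zero of the increasing function
$$H\longmapsto\sum_m\Big(\frac1{M_m(1)}-\Big\langle\int_0^\infty e^{-ms-H\varepsilon^2|v|^2s^2/4}ds\Big\rangle\Big). \tag{2.5}$$
Taylor's formula gives
$$H_{c2}=2+(3q-6)\lambda+O(\varepsilon^4),\qquad \mathcal V(1)=-\tfrac12k^2H_c^2=-1+4\lambda+O(\varepsilon^4), \tag{2.6}$$
$$\mathcal V(\rho)=\mathcal V(1)\rho-I+2\lambda(I+J)+O(\varepsilon^4)I\qquad(0\le\rho\le1). \tag{2.7}$$
The last factor $O(\varepsilon^4)$ is a function of $\rho$ whose derivative obeys the same bound. Hence
$$\sqrt2\,\kappa_*=1+\tau-\big(\tfrac{3q}2-1\big)\lambda+O(\tau^2),\qquad k^2=\tfrac12+O(\varepsilon^2).$$

**Proposition 2.5.** *The pure region is an interval $[0,H_{c1}]$. If $\vartheta>0$, then $H_{c1}<H_c$ and the superconductor is mixed on $(H_{c1},H_{c2})$.*

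*Proof.* The function $g-h$ is concave and nonpositive, and it vanishes at $H=0$ by (2.3). This proves the first assertion.

Take $B=H$ and $\psi=t\psi_0$, with $\psi_0$ normalized in the lowest Landau level of a torus with one flux quantum. The expectation of $e^{-\varepsilon sD_v}$ in $\psi_0$ is $e^{-H\varepsilon^2|v|^2s^2/4}$. So the coefficient of $t^2$ in $G$ is a positive multiple of (2.5), and $g(H)<0$ for $H<H_{c2}$. In particular $g(H_c)<h(H_c)$. ∎

### 2.4. The gradient expansion

Define the local norms
$$\mathfrak n(x)=\sup_y e^{-|x-y|/\sqrt\varepsilon}\sum_{j=0}^5|D^j\psi|(y),\qquad \mathfrak m(x)=\sup_y e^{-|x-y|/\sqrt\varepsilon}\Big(I+\sum_{j=1}^5|D^j\psi|\Big)(y).$$
To compare two pairs near $x$, identify their fibres at $x$ and read each section in its own parallel gauge along a line through $x$. Let $\mathfrak d(x)$ be the supremum of
$$e^{-2|x-y|/\sqrt\varepsilon}\sum_{j\le5}|(\psi-\tilde\psi)^{(j)}(y)|$$
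over these lines and their points $y$.

**Lemma 2.6.** *For pairs with $|\psi|\le1$ and $\mathfrak n\lesssim1$,*
$$\mathcal K=|D\psi|^2-\lambda\Big(\langle|D_v^2\psi|^2\rangle+6\rho|D\psi|^2+|\nabla\rho|^2-\langle\partial_v^2|D_v\psi|^2\rangle\Big)+\varepsilon^4r_0,$$
*where $|r_0|\lesssim\mathfrak m^2$. For two such pairs, $|r_0-\tilde r_0|\lesssim(\mathfrak n+\tilde{\mathfrak n})\mathfrak d$.*

*Proof.* Put $\sigma=\varepsilon/m$, $Z=m^2\zeta$ and $a=ma_m=1-\sigma^2\rho+O(\sigma^4)$. Equation (2.2) becomes
$$\sigma Z'+\big(\sqrt{1+4\sigma^2\rho}+\sigma^3\bar\psi Z\big)Z=-(a\psi)',\qquad |Z|\le2/\sigma .$$
Solve order by order and write $Z=\sum_{j\le3}\sigma^jZ_j+\sigma^4Z_*$, with
$$Z_0=-\psi',\qquad Z_1=\psi'',\qquad Z_2=-\psi'''+2\rho\psi'+(\rho\psi)'. \tag{2.8}$$
Each monomial of $Z_j$ contains between $1$ and $j+1$ derivatives, and $Z_j$ has parity $(-1)^{j+1}$ in $v$.

The remainder solves $\sigma Z_*'+(1+O(\sigma^2))Z_*=F$. Here $F$ is a smooth function of $\sigma$ and of the 5-jet of $\psi$, which vanishes when the derivatives of $\psi$ vanish. The propagator is at most $e^{-t/(2\sigma)}$. Duhamel's formula gives $|Z_*|\lesssim\mathfrak m$ and $|Z_*-\tilde Z_*|\lesssim\mathfrak d$.

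The summand of $\mathcal K$ is $m^{-3}|Z|^2$ divided by $a(1+\sigma^2|a\psi+\sigma Z|^2)=1+O(\sigma^3)$. In its expansion, the terms in $\sigma$ and $\sigma^3$ are odd in $v$. Apart from the factor $m^{-3}$, the coefficient of $\sigma^2$ is
$$|Z_1|^2+2\operatorname{Re}\bar Z_0Z_2=(|\psi'|^2)''-|\psi''|^2-6\rho|\psi'|^2-\rho'^2 .$$
The remainder is $\sigma^4$ times a smooth function that vanishes to second order in $(\psi',\dots,\psi^{(4)},Z_*)$. Average over $v$ and sum over $m$. ∎

## 3. Study of the minimizers

### 3.1. Existence and regularity

A *weight* is a positive Lipschitz function with $|\nabla w|\le Kw$. In estimates involving weights, the constants and the smallness required of $\varepsilon$ may depend on $K$. Put
$$\Theta(w)=\int\big(wI+|\nabla w|\rho\big).$$

**Theorem 3.1.** *On every $\mathbb T_L$, the functional $G$ has a minimizer such that*
$$|\psi|\le1,\qquad \sum_{j\le7}|D^j\psi|+\sum_{j\le6}|\nabla^jB|\lesssim1, \tag{3.1}$$
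*and, for every weight,*
$$\int w\mathfrak m^2\lesssim\Theta(w),\qquad \int w\mathfrak n^2\lesssim\int w\rho, \tag{3.2}$$
$$\Big|\operatorname{Re}\int\overline{D(w\psi)}\cdot D\psi-2\int wI\Big|\lesssim\varepsilon^2\int(wI+|\nabla w|). \tag{3.3}$$

A pair satisfying (3.1)–(3.3) is called *regular*. These conditions do not involve $H$, and they hold when $\psi=0$ and $B$ is a bounded constant.

*Proof.*

**Step 1: an approximate problem.** Let $\mu=1/N$. Define $G_N$ by keeping the terms $m\le N$ in (1.2) and adding $\mu\int|D\psi|^2$. Minimize it over $H^1$ pairs with $|\psi|\le N$.

A minimizing sequence has bounded degree and is bounded in $H^1$ in a suitable Coulomb gauge. By the propagator bound of Lemma 2.1, $\alpha$ depends continuously in $L^2$ on $(\psi,A)$. Hence a minimizer exists. Sums run over $m\le N$ until Step 6, and all constants are independent of $N$.

Let a superscript $-$ denote the substitution $v\to-v$, and put $f=\alpha/(1+\varepsilon^2\alpha\overline{\alpha^-})$. Equation (1.1) gives
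$$-\varepsilon\overline{D_vf^-}+(m+2\varepsilon^2\bar\psi\alpha)\overline{f^-}=\bar\psi .$$
Thus $\overline{f^-}$ is the adjoint state for the linearization of (1.1). It follows that the gradient of $G_N$ in $\bar\psi$ is the left side of
$$-\mu D^2\psi+\frac1{z_3\varepsilon^2}\sum_m\Big(\frac\psi{M_m(1)}-\langle f\rangle\Big)=0, \tag{3.4}$$
where $D^2=D_1^2+D_2^2$. Variation of $A$ gives
$$k^2\nabla^\perp B=\frac1{z_3}\sum_m\Big\langle v\,\frac{\operatorname{Im}\big((\zeta-\zeta^-)\overline{\alpha^-}\big)}{|1+\varepsilon^2\alpha\overline{\alpha^-}|^2}\Big\rangle-2\mu\operatorname{Im}\bar\psi D\psi. \tag{3.5}$$

**Step 2: maximum principle.** Suppose that $R=\operatorname{ess\,sup}|\psi|>1$. At a given point choose the gauge so that $\psi>0$. Then
$$\varepsilon\operatorname{Re}(f+f^-)=\operatorname{Re}\frac{s_1+s_2}{1+s_1s_2},\qquad s_1=\varepsilon\alpha,\quad s_2=\varepsilon\overline{\alpha^-}.$$
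This is the real part of a holomorphic function, so its maximum occurs when $|s_1|=|s_2|=\varepsilon Ra_m(R^2)$. With $t=2\varepsilon R/m$, that maximum is
$$\max_{0\le s\le1}\frac{ts\sqrt{1+t^2}}{1+t^2s^2}\le\frac t{\min(\sqrt{1+t^2},\sqrt2)} .$$
Therefore $\operatorname{Re}\bar\psi\langle f\rangle\le|\psi|R/\min(M_m(R^2),\sqrt2\,m)$, and this denominator exceeds $M_m(1)$.

For $R'<R$ close to $R$, the admissible variation $-(\rho-R'^2)_+\psi$ then strictly decreases $G_N$, a contradiction. So $|\psi|\le1$ and $|\alpha|\le1/m$. The constraint is inactive and (3.4) holds. Since $\alpha$ has the same Sobolev regularity as $(\psi,A)$, elliptic bootstrapping shows that the minimizer is smooth.

**Step 3: the first estimate.** Expand $f$ about $\alpha=\alpha^-=a_m\psi$:
$$\operatorname{Re}\bar\psi\langle f\rangle=\frac\rho{M_m(\rho)}+\varepsilon\Big\langle\frac{1-\varepsilon^2|\alpha|^2}{(1+\varepsilon^2|\alpha|^2)^2}\operatorname{Re}\bar\psi\zeta\Big\rangle+O\Big(\frac{\varepsilon^4}m\langle|\zeta|^2\rangle\Big).$$
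Let $\Phi'(s)=\frac12(1-\varepsilon^2s)(1+\varepsilon^2s)^{-3}$. Multiplying (3.4) by $\bar\psi$ and using (2.4), we obtain
$$\frac1{z_3}\sum_m\Big\langle(1+O(\varepsilon^2))m|\zeta|^2+\frac{\partial_v\Phi(|\alpha|^2)}\varepsilon\Big\rangle-\mu\operatorname{Re}\bar\psi D^2\psi=\frac\rho{z_3\varepsilon^2}\sum_m\Big(\frac1{M_m(\rho)}-\frac1{M_m(1)}\Big). \tag{3.6}$$
The right side is at most $2I$.

Let $\|\cdot\|$ be the norm of $L^2(w)$, let $\|\varphi\|_n=\sum_{j\le n}\|D^j\varphi\|$, and put
$$Y_n=\sum_m m\langle\|\zeta\|_n^2\rangle+\mu\|D\psi\|_n^2 .$$
Since $\langle v\rangle=0$, we have
$$\varepsilon^{-1}|\langle v\Phi(|\alpha|^2)\rangle|\lesssim\langle|\psi||\zeta|/m+\varepsilon|\zeta|^2\rangle .$$
Integrating (3.6) against $w$ gives $Y_0\lesssim\Theta$. Then (3.5) gives $\|\nabla B\|^2\lesssim\Theta$.

**Step 4: the local mean of $B$.** Fix $x_0$ and let $w_0=e^{-|x-x_0|}$, so that $\Theta(w_0)\lesssim1$. Let $\chi$ be a cutoff equal to $0$ for $|x-x_0|\le2$ and to $1$ for $|x-x_0|\ge3$. Let $\phi\ge0$ be a bump of integral one in $|x-x_0|<1$. Replace $\psi$ by $\chi\psi$ and $B$ by $B\pm2\pi\phi$. This changes the degree, but not the connection outside the unit disc.

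The section $\chi\alpha$ solves the new Riccati equation up to an error $O(\varepsilon w_0/m)$. Hence the new $\zeta$ differs from $\chi\zeta$ by $O(w_0/m^2)$. By (2.3) and Step 3, the nonmagnetic energy increases by at most a constant.

Minimality gives $|\int\phi(B-H)|\lesssim1$. Thus $B$ is bounded in $H^1$ on each cell.

**Step 5: higher derivatives.** Put
$$X_n=\|D\psi\|_{n-1}^2+\|B\psi\|^2+\Theta,\qquad \Psi=(\psi,m\alpha,m\alpha^-).$$
We prove by induction on $1\le n\le10$ that
$$X_n+Y_n+\sup_{m,v}\|D\Psi\|_{n-1}^2\lesssim\Theta. \tag{3.7}$$
Below, $P$ denotes gauge-covariant functions whose derivatives are bounded uniformly in $m$ and $\varepsilon$. The commutators $[D^n,D_i]\varphi$ are bounded by a constant times
$$C_n\varphi=\sum_{j<n}|\nabla^jB|\,|D^{n-1-j}\varphi| .$$

The preceding stage, used with $w_0$, bounds $\Psi$ in $H^{n-1}$ on each cell. By (3.5),
$$\|\nabla B\|^2_{\max(n-2,0)}\lesssim Y_{n-1}\lesssim\Theta .$$
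On a cell we use $H^1\subset L^s$ for $s<\infty$, $H^2\subset L^\infty$, and $\|\varphi\|_{L^4}^2\lesssim\|\varphi\|_{L^2}\|\varphi\|_{H^1}$. These hold for covariant norms by Kato's inequality. They give
$$\|D^nP(\Psi)\|\lesssim\|D\Psi\|_{n-1},\qquad \|C_n\varphi\|\lesssim\|\varphi\|_n ,$$
and, for uniformly bounded $\varphi$,
$$\|C_n\varphi\|\lesssim\|D\varphi\|_{n-1}+\|B\varphi\|+\Theta^{1/2}.$$

(a) An equation $\varepsilon D_v\varphi+m\varphi=F$ implies $m\|\varphi\|\lesssim\|F\|$. Apply this to $B\alpha$ and to $D^j\alpha$ for $1\le j\le n$. Absorbing the terms that carry a factor $\varepsilon$, we get
$$\|mB\alpha\|^2+\|D\Psi\|_{n-1}^2\lesssim X_n .$$

(b) Put $d=(m\alpha-\psi)/\varepsilon=m\zeta+\varepsilon m^{-2}P(\psi)$. Equations (1.1) and (3.4) read
$$d=-D_v\alpha-\varepsilon\bar\psi\alpha^2,\qquad -z_3\mu D^2\psi-\frac1\varepsilon\sum_m\frac{\langle d\rangle}m=\sum_m\frac{\langle P(\Psi)\rangle}{m^3}.$$
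Apply $D^n$ to the second equation and pair it in $L^2(w)$ with $D^n\psi=mD^n\alpha-\varepsilon D^nd$. By the first equation, the contribution of $d$ for given $(m,v)$ is
$$\frac{\|D^nd\|^2}m+\frac{\mathcal B_v(\alpha,\alpha)}\varepsilon+O\Big(\frac{X_n}{m^3}\Big),$$
where
$$\mathcal B_v(\varphi_1,\varphi_2)=\operatorname{Re}\int\overline{D^n\varphi_1}\Big(w[D^n,D_v]\varphi_2-\tfrac12\partial_vw\,D^n\varphi_2\Big).$$
Now
$$\mathcal B_v(\alpha,\alpha)=m^{-2}\mathcal B_v(\psi,\psi)+\varepsilon m^{-1}\mathcal B_v(d,\alpha)+\varepsilon m^{-2}\mathcal B_v(\psi,d).$$
The first term is linear in $v$ and averages to zero. The other two cancel the factor $1/\varepsilon$. After summation they contribute $O(X_n+\sqrt{X_nY_n})$.

After one integration by parts, the term in $\mu$ is $z_3\mu\|D^{n+1}\psi\|^2$ up to an error of the same size. Hence $Y_n\lesssim Y_{n-1}+X_n\lesssim X_n$.

(c) For $m=1$, equation (2.2) reads
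$$D_v\psi=-(1+\varepsilon^2P(\Psi))\zeta-\varepsilon D_v\zeta-\varepsilon^2D_vP(\psi).$$
Apply $D^{n-1}$ and use $\langle v_iv_j\rangle=\delta_{ij}$. This gives $\|D^n\psi\|^2\lesssim Y_{n-1}+\varepsilon^2(Y_n+X_n)$. For small $\varepsilon$, (b) now yields
$$X_n+Y_n\lesssim\Theta+\|B\psi\|^2 .$$

(d) It remains to estimate $B\psi$, which we do at the stage $n=1$. With the weight $w_0$, Step 4 and (c) give $Y_1\lesssim1$. By (3.5), $\nabla B$ is bounded in $L^4$ on each cell, so $B$ is bounded.

The function $B\rho+|(D_1+iD_2)\psi|^2-|D\psi|^2$ is, up to sign, the curl of $\operatorname{Im}\bar\psi D\psi$. Integrating it against $wB$ gives
$$\|B\psi\|^2\lesssim\|D\psi\|^2+\|\nabla B\|^2\lesssim\Theta+\varepsilon^2(X_1+Y_1).$$
This closes the induction and proves (3.7).

**Step 6: passage to the limit.** Sobolev's inequality turns (3.7) into (3.1) and (3.2). A subsequence therefore converges, up to gauge, as $N\to\infty$. The limit satisfies these bounds, and it minimizes $G$ because $G_N\to G$ on every pair.

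Identity (3.6), integrated against $w$, passes to the limit. Its right side becomes $(2+O(\varepsilon^2))I$. By (2.8) and parity in $v$,
$$\frac1{z_3}\sum_m m\langle|\zeta|^2\rangle=|D\psi|^2+O(\varepsilon^2\mathfrak m^2),\qquad \frac1{z_3\varepsilon}\sum_m\langle v\Phi(|\alpha|^2)\rangle=-\tfrac12\nabla\rho+O(\varepsilon^2).$$
Together with (3.2), this gives (3.3). ∎

### 3.2. The Bochner–Kodaira–Nakano formula at next order

Let $D_\pm=D_1\pm iD_2$. The two *defects* of a pair are
$$\eta=D_+\psi,\qquad p=B-H(1-\rho).$$
Write $\cong$ for equality up to the divergence of a differential polynomial. The classical formula is $|D\psi|^2\cong|\eta|^2+B\rho$.

With Lemma 2.6 and (3.2), it gives $G\ge(H-2-C\varepsilon^2)\int\rho$ for a regular pair. So there is a constant $C_0$ such that
$$g(H)=0\qquad\text{for }2+C_0\varepsilon^2\le H\le3. \tag{3.8}$$
Enlarge $C_0$ so that $|H_c-2|+|H_{c2}-2|\le(C_0-2)\varepsilon^2$. From now on $|H-2|\le C_0\varepsilon^2$.

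**Theorem 3.2.** *If $|\psi|\le1$ and $\mathfrak n+|B|\lesssim1$, then $G=\int\mathcal E$, where*
$$\mathcal E=|\eta|^2+\frac{k^2}2p^2+h\rho-\vartheta I+b\lambda J+\varepsilon^2\big(\operatorname{Re}\bar\eta P_1+pP_2+c_0\rho p\big)+\varepsilon^4r. \tag{3.9}$$
*Here $c_0=O(1)$ is a constant. The $P_j$ are polynomials with bounded coefficients in $B$ and the 3-jets of $\psi,\bar\psi$. Each $P_j$ has degree at least $j$ in these jets and satisfies $|P_j|\lesssim\mathfrak m$. Finally,*
$$|r|\lesssim I+\mathfrak m^2\lesssim\mathfrak n^2,\qquad |r-\tilde r|\lesssim(\mathfrak n+\tilde{\mathfrak n})\mathfrak d. \tag{3.10}$$

*Proof.* Write $\approx$ for equality up to divergences and terms of the form in parentheses in (3.9). Let $\xi=D_-\psi$. We use
$$D_-D_+=D^2+B,\qquad D_+D_-=D^2-B,\qquad |\xi|^2+|\eta|^2=2|D\psi|^2,\qquad B\psi=i[D_1,D_2]\psi .$$
First, $|D\psi|^2\approx HI$. Next,
$$|\nabla\rho|^2=|\bar\psi\xi+\psi\bar\eta|^2\approx2\rho|D\psi|^2,$$
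$$-\tfrac12|\nabla\rho|^2\cong\tfrac12\rho\Delta\rho=\rho|D\psi|^2-B\rho^2+\rho\operatorname{Re}\bar\psi D_-\eta .$$
Since $B\rho^2=HJ+\rho p-Ip$, it follows that
$$|\nabla\rho|^2\approx2\rho|D\psi|^2\approx HJ,\qquad B|D\psi|^2\approx H^2(I-\tfrac12J),\qquad B^2\rho\approx H^2(I-J).$$

Averaging over the direction of $v$ gives
$$\langle|D_v^2\psi|^2\rangle=\frac q{16}\big(|D_+\eta|^2+|D_-\xi|^2+4|D_-\eta-B\psi|^2\big).$$
Moreover $|D_-\xi|^2\cong|D_-\eta-2B\psi|^2+2B|\xi|^2$. Therefore
$$\langle|D_v^2\psi|^2\rangle+6\rho|D\psi|^2+|\nabla\rho|^2\approx\frac{qH^2}4\Big(3I-\frac52J\Big)+4HJ .$$

Combine this with Lemma 2.6, with (2.7), and with
$$\frac{k^2}2(B-H)^2+B\rho=\frac{k^2}2p^2+(1-k^2H)\rho p+\frac{k^2H^2}2\rho+\Big(H-\frac{k^2H^2}2\Big)I .$$
We have $1-k^2H=O(\varepsilon^2)$. The coefficient of $\rho$ is $h$, and that of $J$ is $b\lambda+O(\varepsilon^4)$. By (2.6), the coefficient of $I$ is $H-h-H_{c2}+O(\varepsilon^4)$. This equals $-\vartheta+O(\varepsilon^4)$, because
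$$h=(1+O(\varepsilon^2))(H-H_c). \tag{3.11}$$
The errors $O(\varepsilon^4)I$ and $O(\varepsilon^4)J$ are included in $r$. ∎

**Corollary 3.3.** *There is $C_1>0$ with the following property. Put*
$$\delta=\frac{\vartheta+C_1\varepsilon^4}\lambda,\qquad W(\rho)=h\rho-\lambda\delta I+b\lambda J .$$
*Then every regular pair and every nonempty union of cells $U$ satisfy*
$$\int_U\mathcal E\ge\int_U\Big(\frac{|\eta|^2+p^2}5+W(\rho)\Big)-C\int_{U^c}e^{-\operatorname{dist}(x,U)}\big(|\eta|^2+p^2+\varepsilon^4\big). \tag{3.12}$$

*Proof.* Take $w=e^{-\operatorname{dist}(\cdot,U)}$. Integration by parts gives
$$\operatorname{Re}\int\overline{D(w\psi)}\cdot D\psi=\int w(|\eta|^2+\rho p+HI)+O\Big(\int|\nabla w||\eta|\Big).$$
So (3.3) yields
$$\Big|\int w\rho p\Big|\lesssim\int w(|\eta|^2+\varepsilon^2I)+\int|\nabla w|(|\eta|+\varepsilon^2).$$
This controls the term $c_0\rho p$ in (3.9). For the terms in $P_1$, $P_2$ and $r$, use Young's inequality and $\int_U\mathfrak m^2\lesssim\int_UI+\int_{U^c}w$, which follows from (3.2). ∎

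Inside $U$ the error is a multiple of $I$, which vanishes in both the pure and the normal state. This is what allows us to treat domains of arbitrary size.

## 4. Gluing by the Kazdan–Warner equation

In this section and in §5.1 we assume that $\vartheta>0$, $\delta\le1$ and $|h|\le\lambda\delta$. Then $\vartheta+\varepsilon^4\lesssim\lambda\delta$. Put
$$\omega=|\eta|^2+p^2+\lambda J .$$
Take $L$ so large that the pair with $\psi=0$ and admissible constant field closest to $H$ has $G\le\lambda\delta^2$. We call it the *normal pair*.

A pair is *small* on a set if $\rho\le\theta$ and $|p|\le2\varepsilon^{1/4}$ there. The constant $\theta\in(0,\frac14)$ is fixed in the next proof and depends only on the bound (3.1).

We use the theorem of Kazdan and Warner ([KW]; see also [Du, §5.2]). It says that on a torus, for Hölder functions $a\ge0$, $a\not\equiv0$, and $F$ with $\int F>0$, the equation $-\Delta y+ae^y=F$ has a unique solution.

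**Theorem 4.1.** *Let $X,X',\Gamma$ be as in Lemma 2.3, with $\Gamma\ne\emptyset$. Let $E(x)=\sum_Qe^{-|x-x_Q|}$, the sum being over the centres of the lifts to $\mathbb R^2$ of the cells of $\Gamma$. Let $(\psi,A)$ be regular and small on $X\cup\Gamma$. Let $(\psi',A')$ be regular and small everywhere. Then*
$$L^2g_L\le\int_X\mathcal E+\int_{X'\cup\Gamma}\mathcal E'+C\int E\,\big(\omega+\omega'+\lambda\delta+\varepsilon^{9/4}\big). \tag{4.1}$$

Primes now refer to the second pair. Note that $e^{-\operatorname{dist}(\cdot,\Gamma)}\lesssim E\lesssim e^{-\operatorname{dist}(\cdot,\Gamma)/2}$.

*Proof.*

**Step 1: a first gluing, with excess flux.** Choose cutoffs $\chi,\chi'$ with bounded derivatives, supported in the interiors of $X$ and $X'$, and equal to $1$ there at distance at least $1$ from $\Gamma$.

Interpolate between $B$ and $B'$ across $\Gamma$ and apply Lemma 2.3. We obtain a connection $A_1$ whose curvature $B_1$ contains the extra term $S_0=\sum t_Q\phi_Q$. Smallness gives $B_1\ge1$, and $B_1$ is bounded in $C^6$. Put
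$$\psi_1=\chi\psi+\chi'\psi',\qquad \eta_*=\chi\eta+\chi'\eta',\qquad p_*=\chi p+\chi'p' .$$
For the connection $A_1$ we have $D_+\psi_1=\eta_*+F$, where $|F|\le|\nabla\chi||\psi|+|\nabla\chi'||\psi'|$.

**Step 2: restoring the first defect.** Solve $(-D^2+B_1)y=F$ and put $\varphi=-D_-y$, so that $D_+\varphi=F$. Kato's inequality gives $|y|\le(1-\Delta)^{-1}|F|$. By local elliptic estimates,
$$|\varphi(x)|\lesssim\sum_Qe^{-|x-x_Q|}\|F\|_{L^4(Q)},$$
where this sum runs over all cells of the plane. Hölder's inequality and higher elliptic estimates then give
$$|\varphi|\lesssim\sqrt\theta\,E,\qquad \sum_{j\le5}|D^j\varphi|\lesssim E,\qquad \int E^{-3}|\varphi|^4\lesssim\int|F|^4\lesssim\int E(J+J'). \tag{4.2}$$

Set $\psi_2=\psi_1-\varphi$ and $\rho_2=|\psi_2|^2$. Then $D_+\psi_2=\eta_*$ and $\rho_2\lesssim\theta$. The error in the second defect,
$$S=B_1-H(1-\rho_2)-p_* ,$$
satisfies $|S-S_0|\lesssim\theta E$ for small $\varepsilon$, and $|\nabla^jS|\lesssim E$ for $j\le5$.

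For any weight $w\le1$, apply (3.2) with the weights $we^{-\operatorname{dist}(\cdot,X)}$ and $we^{-\operatorname{dist}(\cdot,X')}$. This gives
$$\int_Xw\mathfrak n^2+\int_{X'}w\mathfrak n'^2\lesssim\int w\rho_2+\int E. \tag{4.3}$$

Suppose first that $H\int\rho_2\le\int S$. By (3.9), $\mathcal E\ge-C\lambda\delta\,\mathfrak n^2$, and likewise for $\mathcal E'$. Then (4.3) with $w=1$ shows that the normal pair proves (4.1). We may therefore assume that $H\int\rho_2>\int S$.

**Step 3: restoring the second defect.** The Kazdan–Warner theorem, applied to $-2u$, gives a solution of
$$-\Delta u+H\rho_2(1-e^{-2u})=S. \tag{4.4}$$
The pair $\psi_3=e^{-u}\psi_2$, $A_3=A_1+\nabla^\perp u$, where $\nabla^\perp=(-\partial_2,\partial_1)$, has defects
$$\eta_3=e^{-u}\eta_*,\qquad p_3=p_* .$$

We claim that $u\gtrsim E$. Let $\mathcal R=(\frac14-\Delta)^{-1}$. Its kernel decays at rate $\frac12$, so $E\lesssim\mathcal RS_0$ and $\mathcal RE\lesssim\mathcal RS_0$.

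Fix $\theta$ so small that $2H\rho_2\le\frac14$ and $\mathcal RS\ge\frac12\mathcal RS_0$. Since $1-e^{-2s}\le2s$, the positive function $\mathcal RS$ is a subsolution of (4.4). The comparison principle proves the claim.

In particular $|\Delta u|\lesssim u$. Harnack's inequality and Schauder estimates give $|\nabla^ju|\lesssim u$ for $j\le5$. Thus $w=1-e^{-2u}$ is a weight, with $K$ depending only on (3.1).

Integrating (4.4) gives $H\int w\rho_2=\int S\lesssim\int E$. By (4.3),
$$\int_Xw\mathfrak n^2+\int_{X'}w\mathfrak n'^2\lesssim\int E. \tag{4.5}$$
No decay of $u$ away from $\Gamma$ is needed.

**Step 4: the energy.** The functions $e^{-u}(1+u)^j$ are bounded, so Theorem 3.2 applies to $(\psi_3,A_3)$.

Let $x\in X$ be at distance at least $3$ from $\Gamma$. Then $\mathfrak n_3\lesssim\mathfrak n+E$ at $x$. If $u(x)\le1$, the bounds $|\nabla^ju(y)|\lesssim u(x)e^{C|x-y|}$ and (4.2) show that the distance between $(\psi,A)$ and $(\psi_3,A_3)$ satisfies $\mathfrak d\lesssim w\mathfrak n+E$. Also $B_3-B=H(\rho-\rho_3)$. Therefore, by (3.10),

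- $P_1$ changes by $O(w\mathfrak n+E)$;
- $P_2$, $\rho$, $I$ and $r$ change by $O(w\mathfrak n^2+E)$.

If $u(x)\ge1$, then $w(x)\gtrsim1$, and the same bounds follow by estimating the two pairs separately.

Since $u\ge0$ and $J$ increases on $[0,\frac23]$,
$$J(\rho_3)\le J(\rho_2)\le J(\rho)+C\big(|\varphi||\psi|^3+|\varphi|^4\big)\le J(\rho)+C\big(EJ+E^{-3}|\varphi|^4\big).$$
Using $|p|\le2\varepsilon^{1/4}$, we get at $x$
$$\mathcal E_3-\mathcal E\le-w|\eta|^2+C\varepsilon^2|\eta|(w\mathfrak n+E)+C(\lambda\delta+\varepsilon^{9/4})(w\mathfrak n^2+E)+C\lambda\big(EJ+E^{-3}|\varphi|^4\big).$$
The first two terms together are at most $C\varepsilon^4w\mathfrak n^2+CE(|\eta|^2+\varepsilon^4)$. The same estimate holds on $X'$.

Within distance $3$ of $\Gamma$, formula (3.9) gives directly
$$|\mathcal E_3|+|\mathcal E|+|\mathcal E'|\lesssim\omega+\omega'+\lambda|\varphi|^4+\lambda\delta .$$
Integrate, and use (4.2) and (4.5). ∎

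## 5. Analysis of the minimum

### 5.1. Mixed minimizers contain no pure domain

Since $h\rho\ge g_0$ and $b\ge4$,
$$W(\rho)\ge g_0+\lambda J-\lambda\delta^2\,\mathbf 1_{\{\rho<1/2\}}. \tag{5.1}$$
By (3.12), a regular pair with $G\le g_0L^2+\lambda\delta^2$ therefore satisfies
$$\int\omega\lesssim\lambda\delta^2L^2. \tag{5.2}$$
If such a pair is also small everywhere, we call it a *reference* at the field $H$.

**Proposition 5.1.** *There is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and small $\varepsilon$. If a reference exists on $\mathbb T_L$ and $g_L<g_0$, then every regular minimizer satisfies $\rho\le\theta$ and $|p|\le\varepsilon^{1/4}$ everywhere.*

*Proof.*

**Step 1: marked cells.** Call a cell *marked* if one of the two inequalities fails somewhere in it. A marked cell is *deep* if $\rho\ge\frac12$ on it and on its eight neighbours. Otherwise it is *active*. Let $N_0$ be the number of active cells.

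Suppose that a marked cell exists. The neighbours of a deep cell are marked. So if $N_0=0$, all cells are deep, and (3.12) and (5.1) give $g_L\ge g_0$. Thus $N_0\ge1$.

In or next to an active cell, either $|p|$ exceeds $\varepsilon^{1/4}$ or $\rho$ takes a value in $[\theta,\frac12]$. Both functions are uniformly Lipschitz. Hence the integral of $\omega$ over the surrounding $5\times5$ block is at least $c_1\lambda$, for a constant $c_1>0$.

**Step 2: replacement.** Let $\ell$ be the distance from a cell to the set of marked cells, counted in steps to any of the eight neighbours. For $t\ge3$, apply Theorem 4.1 with
$$X=\{\ell>t\},\qquad \Gamma=\{\ell=t\},\qquad X'=\{\ell<t\},$$
taking a translate of the reference as the second pair. Let $E_t$ be the corresponding function $E$, and let $U_t=\{\ell\le t\}$.

Average over all translations and use (5.2) for the reference. Since $L^2g_L=\int\mathcal E$, we obtain
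$$\int_{U_t}\mathcal E\le g_0|U_t|+\lambda\delta^2+C\int E_t\big(\omega+\lambda\delta+\varepsilon^{9/4}\big).$$
This also holds if $\Gamma$ is empty, with $E_t=0$.

Every cell of $U_t$ that is not deep lies within distance $t$ of an active cell. Hence
$$|U_t\cap\{\rho<\tfrac12\}|+\int E_t\lesssim t^2N_0 .$$
Comparing with (3.12) and (5.1), we find
$$\int_{U_t}\omega\le C\int E_t\,\omega+C\lambda(\delta+\varepsilon^{1/4})\,t^2N_0 .$$

**Step 3: averaging over the position of the cut.** Multiply by $e^{-\gamma t}$, with $0<\gamma\le\frac14$, and sum over $t\ge3$. Since $E_t\lesssim e^{-|\ell-t|/2}$,
$$\Big(\frac{e^{-3\gamma}}\gamma-C\Big)\int e^{-\gamma\ell}\omega\le C_\gamma\lambda(\delta+\varepsilon^{1/4})N_0 ,$$
where $C$ is independent of $\gamma$. Fix $\gamma$ so that the bracket is at least $1$. By Step 1 the left side is $\gtrsim\lambda N_0$. This is impossible when $\delta$ and $\varepsilon$ are small. ∎

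### 5.2. The phase diagram

*Proof of Theorem 1.1.*

**Step 1: case (i).** For $C$ large we have $\delta\le0$, so $W\ge h\rho\ge g_0$. Theorem 3.1, (3.12) and Corollary 2.4 give $g=g_0$ for $|H-2|\le C_0\varepsilon^2$. Proposition 2.5 and (3.8) cover the other fields.

**Step 2: the three regions in case (ii).** Now $\vartheta>0$ and
$$0<\delta\lesssim\tau+\frac{\kappa-\kappa_*}\tau .$$
So $\delta\le\delta_0$ if $c$ is small. Define $H_\pm$ by $h(H_\pm)=\pm\lambda\delta$.

At $H_-$ we have
$$W-h=\lambda(1-\rho)\big(\delta(1-\rho)+b\rho^2\big)\ge0 ,$$
so $H_{c1}\ge H_-$. For $H_+\le H\le2+C_0\varepsilon^2$ we have $W\ge0$. With (3.8), the superconductor is normal on $[H_+,3]$. By (3.11), $H_+=H_{c2}+O(\varepsilon^4)$. Proposition 2.5 gives $H_{c1}<H_c$ and the mixed region.

**Step 3: existence of references.** Let $H\le3$ satisfy $g(H)<g_0(H)$. We show that, for large $L$, the regular minimizers satisfy the conclusion of Proposition 5.1. If $H\ge H_c$, the normal pair is a reference and the proposition applies.

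Suppose that $H<H_c$. By Proposition 2.5 and Corollary 2.4, there is $s_0>0$ such that $h-g_L\ge s_0$ on $[H,H_c]$ for all large $L$. For a fixed regular pair, $G/L^2-h$ and $p$ are uniformly Lipschitz functions of the field.

So a minimizer satisfying the conclusion at one field of $[H,H_c]$ is a reference at all fields of that interval within a fixed distance. Starting from $H_c$, we reach $H$ after finitely many applications of Proposition 5.1.

**Step 4: the jump.** For these minimizers $\rho^2\le2J$. So (5.2) gives
$$L^{-2}\int|B-H|\le L^{-2}\int(|p|+H\rho)\lesssim\delta .$$
Where $g$ is differentiable, concavity implies that the mean fields of minimizers converge to $\mathsf B(H)$. Thus $|\mathsf B(H)-H|\lesssim\delta$ at such points of the mixed region. At such points of the normal region, $\mathsf B(H)=H$.

By monotonicity, the bound holds for all one-sided values on $(H_{c1},3)$. Below $H_{c1}$ we have $g=h$, so $\mathsf B=0$. ∎

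### 5.3. The energy of the mixed state

Let $c_\ell$ be the infimum of $\ell^2\int|\varphi|^4/(\int|\varphi|^2)^2$ over the nonzero functions $\varphi=e^{-|z|^2/2}F(z)$, with $F$ holomorphic and square integrable on a square of side $\ell$. Di Fratta and Slastikov [DS] prove, from the Gaussian minorant of [OA], that $c_\ell\to\beta_\triangle$ as $\ell\to\infty$. We use this result only here.

*Proof of Theorem 1.2.* The hypotheses give $\delta\to0$ and $\lambda\delta\sim\vartheta$. By continuity we may take $H\in(H_{c1},H_{c2})$. Along a subsequence, $(H_{c2}-H)/(\lambda\delta)\to s\in[0,2]$. By (3.11),
$$h-\vartheta=-\lambda\delta(s+o(1)).$$

**Step 1: upper bound.** If $s=0$, use $g\le0$. Otherwise take the solution of $\eta=p=0$ with one flux quantum on a triangular torus, the area being chosen so that the mean of $\rho$ is $\bar\rho=\delta s/(2b\beta_\triangle)$.

By [Du, §5.2], after rescaling, this solution exists and $\rho/\bar\rho$ converges uniformly to the normalized density of the lowest Landau level. Elliptic estimates give $\mathfrak n^2\lesssim\bar\rho$. So (3.9) yields
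$$g\le(h-\vartheta+O(\varepsilon^4))\bar\rho+(1+o(1))b\lambda\beta_\triangle\bar\rho^2=-\lambda\delta^2\Big(\frac{s^2}{4b\beta_\triangle}+o(1)\Big).$$

**Step 2: lower bound.** Take a regular minimizer on a large torus tiled by squares of side $\ell$. It satisfies $\rho\le\theta$ and (5.2), and
$$G\ge\int W\ge\lambda\int\big(bJ-\delta(s+o(1))\rho\big).$$
The squares on which the mean of $\omega$ exceeds $R\lambda\delta^2$ form a fraction $O(1/R)$ of all squares. On them, $W\ge-C\lambda\delta^2$.

On any sequence of the other squares, the Lipschitz bounds give $\rho\to0$ and $B\to2$ uniformly. In the radial gauge, $\varphi=\psi/\sqrt\delta$ is bounded in $L^4$ and $(2\partial_{\bar z}+z)\varphi\to0$ in $L^2$. A subsequence converges in $L^2$, and weakly in $L^4$, to a function of the form $e^{-|z|^2/2}F(z)$ with $F$ holomorphic.

Hence the mean of $W/(\lambda\delta^2)$ on these squares is at least
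$$\min_{t\ge0}\,(bc_\ell t^2-st)-o(1)=-\frac{s^2}{4bc_\ell}-o(1).$$
Letting $R\to\infty$ and then $\ell\to\infty$ proves the formula for $g$.

Finally, $g(H_{c1})=h(H_{c1})$ and (3.11) give $H_c-H_{c1}=O(\lambda\delta^2)=o(\vartheta)$. So $s=1$ at $H_{c1}$, and the second formula follows. ∎

### 5.4. Conclusion and references

Abrikosov [Ab] divided superconductors into types I and II within Ginzburg–Landau theory. The degeneracy at $\kappa=1/\sqrt2$ is that of the self-dual equations [Bo], which [Du] solves on a torus and uses to obtain the phase diagram.

The coexistence of Meissner and vortex domains was observed by Krägeloh [Kr], and the magnetization jump was studied by Auer and Ullmaier [AU]. Jacobs [Ja] predicted first-order transitions from the next-order expansion of Neumann and Tewordt [NT].

The reduction of the correction to two integrals over self-dual solutions is due to this physical literature, in particular to Luk'yanchuk [Lu] and to Vagov et al. [Va]. Their slope $0.407$ agrees with the one found here. For the gradient expansion, see also [KS]. The truncated functional is unbounded below [RB], so it cannot serve as the basis of a proof. Klein [Kl] and Miranović and Machida [MM] found the jump numerically on prescribed lattices. The Riccati form (1.1) comes from [SM].

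Rigorous derivations of Ginzburg–Landau theory from BCS theory [FHSS, DHM] concern the leading order. The first-order transition of Lemm and Roos [LR] has a different cause, namely spin imbalance. I know of no earlier proof of type II/1 behaviour in a microscopic model. The gluing uses Hörmander's $\bar\partial$ method together with [KW], and §5.1 is a zero-temperature argument of Peierls type.

The results have the following limits.

- The Eilenberger functional is taken as the model, and states are invariant along the field.
- Theorem 1.1(ii) covers only the lower part of the intertype range predicted in [Va].
- Intervals of width $O(\tau^2)$ below $\kappa_*$ and above $H_{c2}$ are left undecided.
- Theorem 1.2 identifies the energy of the triangular lattice, but not the positions of the vortices.
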